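# Truncation of Chaplygin systems by a single formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochgerner and García-Naranjo showed that the almost symplectic form of a Chaplygin system with internal symmetries can be modified, without changing the dynamics, so that the conserved momentum becomes a momentum map. Their general construction needs a connection on phase space adapted to the flow, which cannot exist globally, and their theorem on the $n$-dimensional Chaplygin ball needs a separate argument. We replace both by one two-term formula. It is smooth on the whole phase space, allows nonabelian symmetry groups, and is verified by one Killing-field identity and one line of linear algebra.

## 1. The theorem

### Setting

A *$G$-Chaplygin system* consists of a principal $G$-bundle $Q\to S$, a $G$-invariant Riemannian metric $\mu$ on $Q$, and a principal connection $\mathcal D\subset TQ$ of allowed velocities. Write $\hat u$ for the lift to $\mathcal D$ of a vector or vector field $u$ on $S$. Identify $T^*S$ with $TS$ by the metric $g(u,v)=\mu(\hat u,\hat v)$. Let $E(u)=\frac12g(u,u)$ be the energy and $\Omega=-d\theta$ the canonical symplectic form.

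A *semi-basic* two-form $C$ on $T^*S$ is a smooth family of skew forms $C_u$ on $T_sS$, indexed by $u\in T_sS$. It is evaluated on tangent vectors to $T^*S$ by projecting them to $S$.

By the classical compression formula [K, BS, EKMR], the nonholonomic motions project to the integral curves of the vector field $X$ on $T^*S$ defined by
$$
i_X(\Omega-B)=dE,\qquad B=\langle J_G,K\rangle .
$$
Here $J_G$ is the momentum map of $G$ and $K$ is the curvature of $\mathcal D$. As in [HG], this equation is our starting point.

The infinitesimal generator of $K(\hat v,\hat w)$ is minus the vertical part of $[\hat v,\hat w]$, that is, $\widehat{[v,w]}-[\hat v,\hat w]$. So $B$ is the semi-basic form $B_u(v,w)=T(u,v,w)$, where
$$
T(u,v,w)=\mu\big(\hat u,\widehat{[v,w]}-[\hat v,\hat w]\big)=g(u,[v,w])-\mu(\hat u,[\hat v,\hat w]). \tag{1}
$$
This is a tensor on $S$, skew in its last two arguments.

An *internal symmetry* is a free and proper action of a Lie group $H$ on $S$ that is covered by two isometric actions of $H$ on $Q$:

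* an action $d$ that preserves $\mathcal D$;
* an action $l$ whose infinitesimal generators lie in $\mathcal D$.

These conditions hold in the setting of [HG, §3]. For $Y\in\mathfrak h$, let $Y_S$ and $\zeta_Y$ be the generators on $S$ and $T^*S$. The canonical momentum map $J:T^*S\to\mathfrak h^*$ has components $J_Y(u)=g(u,Y_S)$, and $i_{\zeta_Y}\Omega=dJ_Y$. The obstacle to reduction is that this equation generally fails with $\Omega-B$ in place of $\Omega$.

**Theorem 1.** *Let $P:TS\to TS$ be the horizontal projection of any principal connection on $S\to S/H$, for example the projection onto the $g$-orthogonal complement of the orbits. Put*
$$
\boxed{\ \widetilde B_u(v,w)=T(u,Pv,Pw)+T(Pv,\,u-Pu,\,Pw).\ } \tag{2}
$$
*Then $\widetilde\Omega=\Omega-\widetilde B$ is a smooth two-form on all of $T^*S$, and:*

1. *$\widetilde\Omega$ is nondegenerate;*
2. *$\widetilde\Omega$ is $H$-invariant;*
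3. *$i_X\widetilde\Omega=dE$;*
4. *$i_{\zeta_Y}\widetilde\Omega=dJ_Y$ for all $Y\in\mathfrak h$.*

*For the $n$-dimensional Chaplygin ball with any inertia tensor, let $\omega$ be the Hopf connection on $SO(n)\to S^{n-1}$. For this connection, (2) becomes*
$$
\widetilde\Omega=\Omega-\langle L,\operatorname{Curv}^\omega\rangle,\qquad L(u)=\omega(u). \tag{3}
$$

### Previous proofs

The construction of a form with properties 1–4 is the main result of Hochgerner and García-Naranjo [HG, Theorems 3.3 and 4.1]. Their argument has four parts.

* The nonholonomic Noether theorem is transferred from $T^*Q$ to $T^*S$.
* A connection on $T^*S\to T^*S/H$ making $X$ horizontal is constructed away from the relative equilibria, and $B$ is composed with its horizontal projection.
* The relative equilibria are treated separately, under an additional orthogonality assumption.
* For the ball, (3) is found for $n=3$ from a connection with poles. For $n>3$ it differs from the truncated form, and it is verified by a moving-frame calculation.

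Hochgerner [H] extended the ball case to Cartan decompositions, using root-space bases.

A second line of work uses gauge transformations, beginning with García-Naranjo's treatment of the three-dimensional ball [G]. García-Naranjo and Montaldi [GMo] construct a global three-form from adapted local frames. Balseiro and Yapu [BY] give a coordinate-free construction by two successive gauge transformations. The corresponding momentum map reduction is carried out in [BGTZ, BT].

These works allow systems and first integrals that we do not consider. However, they assume that each conserved momentum is an invariant function. For the functions $J_Y$ this forces $\mathfrak h$ to be abelian, which excludes the ball for $n\ge4$. The non-invariant case, with that example, is raised as a problem in the introduction of [GMo].

### What is new

The contribution is formula (2) and its proof. The proof needs no connection on phase space, no exceptional set, no moving frames and no almost Poisson brackets. The ball is a special case of the general formula. The conclusion is also stronger than the general theorem of [HG], since it is global and has no hypothesis on the flow.

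The ingredients have precedents. The tensor $T$ goes back to [K, CCLM], and its bracket form is, up to sign and lowering an index, the gyroscopic tensor of [GMa]. Identity (4) below is equivalent to the identity $B(X,\zeta_Y)=0$, which [HG] deduce from Noether's theorem; a version in frames is used in [GMo]. A connection on configuration space is also used in [BY].

Section 2 is the entire proof. Section 3 recovers the conditional formulation of [HG, Theorem 3.3]. Section 4 derives the reduction and Hamiltonization results of [HG].

## 2. Proof of Theorem 1

**The Killing identity.** We claim that
$$
T(u,z,u)=0\qquad\text{whenever $z$ is tangent to an $H$-orbit.} \tag{4}
$$
Since $d$ preserves $\mu$ and $\mathcal D$, the tensors $g$ and $T$ are $H$-invariant. In particular, each generator $Z=Y_S$ is a Killing field of $g$. The $l$-generator of $Y$ lies in $\mathcal D$ and projects to $Z$, so it equals $\hat Z$. Thus $\hat Z$ is a Killing field of $\mu$. For any vector field $u$, formula (1) now gives
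$$
2T(u,Z,u)=Z\big(g(u,u)\big)-\hat Z\big(\mu(\hat u,\hat u)\big)=0,
$$
because $\mu(\hat u,\hat u)$ is the pullback of $g(u,u)$. This proves (4).

By (4), $T(v,z,w)$ is skew in $v,w$, so (2) defines a smooth semi-basic two-form. Since $T$ is also skew in its last two arguments, for $z$ tangent to an orbit we have
$$
T(z,z,w)=-T(w,z,z)=0,\qquad T(u,u,z)=0. \tag{5}
$$

**Properties 1, 2 and 4.** For any semi-basic $C$, the matrix of $\Omega-C$ in canonical coordinates $(q,p)$ is
$$
\begin{pmatrix}-C&I\\-I&0\end{pmatrix},
$$
which is invertible. This gives 1. Property 2 holds because $T$ and $P$ are invariant. Property 4 holds because $PY_S=0$, so that $i_{\zeta_Y}\widetilde B=0$.

**Property 3.** The $dp$-components of $i_X(\Omega-B)=dE$ say that $X(u)$ projects to $u$. So we must show that $\widetilde B_u(u,w)=B_u(u,w)$. Write $u=Pu+z$. By the first identity in (5), $T(Pu,z,Pw)=T(u,z,Pw)$. Hence
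$$
\widetilde B_u(u,w)=T(u,Pu,Pw)+T(u,z,Pw)=T(u,u,Pw)=T(u,u,w),
$$
where the last step is the second identity in (5), applied to $w-Pw$.

**The ball.** Take mass and radius equal to $1$, and let $e\in\mathbb R^n$ be the vertical unit vector. Then
$$
S=SO(n),\qquad G=e^\perp,\qquad Q=S\times e^\perp,\qquad H=\{h\in S:he=e\}.
$$
On $\mathfrak{so}(n)$ use the invariant inner product $\langle u,v\rangle=-\frac12\operatorname{tr}(uv)$, and put $\mathfrak m=\mathfrak h^\perp$. Then $[\mathfrak m,\mathfrak m]\subset\mathfrak h$ and $ue\cdot ve=\langle u_{\mathfrak m},v\rangle$.

Represent $\dot s\in T_sS$ by $u=\dot ss^{-1}$. The rolling constraint is $\dot x=ue$. The metric $\mu$ is the product of a left-invariant metric on $S$, given by the inertia tensor $\mathbb I$, and the Euclidean metric on $e^\perp$. The actions $d_h(s,x)=(hs,hx)$ and $l_h(s,x)=(hs,x)$ form an internal symmetry.

For right-invariant vector fields, the Lie bracket is minus the matrix commutator. From now on $[v,w]$ denotes the commutator. The lifts $\hat v=(vs,ve)$ and $\hat w=(ws,we)$ have Lie bracket $(-[v,w]s,0)$, so (1) gives
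$$
T(u,v,w)=-ue\cdot[v,w]e=-\langle u_{\mathfrak m},[v,w]\rangle. \tag{6}
$$
The Hopf connection has $\omega(u)=u_{\mathfrak h}$, $Pu=u_{\mathfrak m}$ and $\operatorname{Curv}^\omega(v,w)=[v_{\mathfrak m},w_{\mathfrak m}]$. The first term of (2) vanishes because $[\mathfrak m,\mathfrak m]\subset\mathfrak h$. The second term is
$$
-\langle v_{\mathfrak m},[u_{\mathfrak h},w_{\mathfrak m}]\rangle=\langle u_{\mathfrak h},[v_{\mathfrak m},w_{\mathfrak m}]\rangle .
$$
This is (3). ∎

**Remark.** Formula (2) gives every semi-basic solution that is linear in $u$, up to a three-form on $S/H$. Indeed, the difference $\Lambda(u,v,w)$ of two such solutions is skew in $v,w$, and property 3 gives $\Lambda(u,u,w)=0$. So $\Lambda$ is a three-form on $S$. By properties 2 and 4 it is a pullback from $S/H$.

## 3. Truncation by a connection on phase space

Theorem 3.3 of [HG] is stated conditionally. It assumes a principal connection $\sigma$ on $T^*S\to T^*S/H$ with $\sigma(X)=0$, and asserts properties 1–4 for
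$$
\Omega_\sigma=\Omega-B(\chi\,\cdot,\chi\,\cdot),
$$
where $\chi$ is the horizontal projection of $\sigma$. It is then applied on an invariant open subset.

Theorem 1 makes this construction unnecessary, but identity (4) also covers it. On open subsets, nondegeneracy requires a condition on $\sigma$.

**Proposition 2.** *Let $W\subset T^*S$ be open and $H$-invariant, and let $\sigma$ be a principal connection on $W\to W/H$ with $\sigma(X)=0$.*

*(a) The form $\Omega_\sigma$ has properties 2–4. It has property 1 if $\sigma$ vanishes on vectors tangent to the cotangent fibres.*

*(b) If $W$ meets the zero section, then $\mathfrak h=0$.*

*(c) For the three-dimensional ball and $W=\{u_{\mathfrak m}\ne0\}$, one can choose $\sigma$ so that $\Omega_\sigma$ is degenerate everywhere.*

Parts (a) and (b) prove the statement as printed: if $W=T^*S$, then $\sigma=0$ and (a) applies. The connection used for the ball in [HG, §4] satisfies the condition in (a).

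*Proof.* (a) Invariance is clear, and $\chi\zeta_Y=0$ gives property 4. For any tangent vector $V$, the difference $V-\chi V$ is tangent to an orbit. So $\chi X=X$ and (5) give $B(\chi X,\chi V)=B(X,V)$, which is property 3. If $\sigma$ vanishes on the fibres, then $\chi$ fixes vectors tangent to them. In that case $B(\chi\,\cdot,\chi\,\cdot)$ is semi-basic, which gives property 1.

(b) In coordinates on $TS$ we have $X(s,u)=(u,O(|u|^2))$. Hence $X(s,tu)/t\to(u,0)$ as $t\to0$. If $(s,0)\in W$, it follows that $\sigma_{(s,0)}(u,0)=0$ for all $u$. For $u=Y_S(s)$, the vector $(u,0)$ is $\zeta_Y(s,0)$, on which $\sigma$ takes the value $Y$. Thus $Y=0$.

(c) Let $Y$ span $\mathfrak h$, and put $\zeta=\zeta_Y$ and $b=i_\zeta B$. By (6), $b_u(w)=\langle[Y,u_{\mathfrak m}],w\rangle$, so $b$ vanishes nowhere on $W$. The field $V$ defined by $i_V\Omega=b$ is invariant, nowhere zero and tangent to the fibres. The fields $\zeta$ and $X$ have independent projections $Y$ and $u$. So $\zeta,X,V$ are pointwise independent invariant fields.

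Define $\sigma$ by
$$
\sigma(\zeta)=Y,\qquad \sigma(X)=0,\qquad \sigma(V)=-Y,
$$
and let it vanish on their orthogonal complement for an invariant metric. Then $\chi V=V+\zeta$. Therefore $B(\chi V,\chi\,\cdot)=B(\zeta,\chi\,\cdot)=b$, and $i_V\Omega_\sigma=b-b=0$. ∎

## 4. Reduction and Hamiltonization

**Corollary 3.** *The map $J$ is conserved. For each $\lambda\in\mathfrak h^*$, the triple $(\widetilde\Omega,E,X)$ descends to an almost Hamiltonian system on $J^{-1}(\lambda)/H_\lambda$. This quotient is a bundle over $T(S/H)$ whose fibre is the coadjoint orbit of $\lambda$.*

*Proof.* By Theorem 1, $dJ_Y(X)=\widetilde\Omega(\zeta_Y,X)=-dE(\zeta_Y)=0$.

The rest is the Marsden–Weinstein argument [MW]. The map $J$ is an equivariant submersion. By property 4, the tangent space of a level set is the $\widetilde\Omega$-orthogonal of the tangent space of the $H$-orbit. The kernel of the restricted form is the intersection of these two spaces, namely the tangent space of the $H_\lambda$-orbit. Being invariant, the restricted form descends to a nondegenerate form. The invariant objects $E$ and $X$ descend with it.

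Finally, a point $u\in J^{-1}(\lambda)$ is determined by $Pu$, which is an arbitrary horizontal vector. This identifies $J^{-1}(\lambda)$ with the pullback of $T(S/H)$ to $S$, and the last claim follows. ∎

### The three-dimensional ball

The next result is due to Borisov and Mamaev [BM]; see also [HG, Proposition 4.4] and [BBM].

Identify $\mathfrak{so}(3)$ with $(\mathbb R^3,\times)$, and put
$$
\mathbb I_s=s\mathbb Is^{-1},\qquad a=(\mathbb I_s+1)^{-1}e,\qquad f=(1-a\cdot e)^{-1/2}.
$$
With $\gamma=s^{-1}e$ we have $a\cdot e=\gamma\cdot(\mathbb I+1)^{-1}\gamma<1$. So $f$ is a smooth positive function on $S/H=S^2$. The metric $g$ has matrix $\mathbb I_s+1-ee^{\mathsf T}$, whose determinant is $f^{-2}\det(\mathbb I+1)$. Thus $f$ is a constant multiple of the factor used in [HG].

**Corollary 4.** *For $n=3$, the form $f\widetilde\Omega$ is closed on every level set of $J$. Hence the reduction of $X/f$ is Hamiltonian.*

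*Proof.* Put $\ell=u\cdot e$ and $\kappa=d\omega$, so that $\kappa(v,w)=e\cdot(v\times w)$. By (3), $\widetilde\Omega=-d\theta-\ell\kappa$. Here $\theta(v)=p\cdot v$, with $p=(\mathbb I_s+1)u-\ell e$.

On $J^{-1}(\lambda)$ write $p=m+\lambda e$ with $m\perp e$. Then $\theta=\theta_0+\lambda\omega$, where $\theta_0(v)=m\cdot v$. From $a\cdot p=\ell/f^2$ we obtain
$$
\ell+\lambda=f^2(a\cdot m+\lambda).
$$
Since $d\gamma(v)=s^{-1}(e\times v)$, we have $df(v)=f^3(a\times e)\cdot v$. Together with $(a\times e)\times m=(a\cdot m)e$, this gives
$$
df\wedge\theta_0=f^3(a\cdot m)\,\kappa .
$$
Therefore, on the level set,
$$
f\widetilde\Omega=-f\,d\theta_0-f(\ell+\lambda)\kappa=-d(f\theta_0)-\lambda f^3\kappa .
$$
The last term is the pullback of a two-form on $S^2$, so it is closed. ∎

### The homogeneous ball

**Corollary 5** ([HG, Corollary 4.3]). *If $\mathbb I=c\cdot\mathrm{id}$, the reduced vector field is Hamiltonian for every $n$ and $\lambda$.*

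*Proof.* Each field $\hat w=(ws,we)$ is Killing and lies in $\mathcal D$. The acceleration of a nonholonomic motion $q(t)$ is orthogonal to $\mathcal D$. Hence $\mu(\dot q,\hat w)=\langle cu+u_{\mathfrak m},w\rangle$ is constant for every $w$, and so $u$ is constant.

Thus $X$, viewed on $TS$, is the geodesic field of the bi-invariant metric $(c+1)\langle\cdot,\cdot\rangle$. The $H$-momentum map of that metric is $(c+1)u_{\mathfrak h}$, a constant multiple of $J=cu_{\mathfrak h}$. Its energy is $E+\frac12|u_{\mathfrak h}|^2$, which differs from $E$ by a constant on each level set. Ordinary symplectic reduction [MW] proves the claim. ∎

The symplectic form in this proof need not be the reduction of (3). On $J^{-1}(\lambda)$, form (3) equals $\Omega-c^{-1}\langle\lambda,\operatorname{Curv}^\omega\rangle$, and equivariance of the curvature gives
$$
i_{Y_S}\,d\langle\lambda,\operatorname{Curv}^\omega\rangle=\langle\lambda,[Y,\operatorname{Curv}^\omega]\rangle .
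$$
The values of the curvature span $\mathfrak h$, and $[\mathfrak h,\mathfrak h]=\mathfrak h$ for $n\ge4$. So the reduction of (3) is not closed when $n\ge4$ and $\lambda\neq0$. In that case the proof above replaces the appeal to the Bianchi identity in [HG].

## References

[BBM] A. V. Bolsinov, A. V. Borisov, I. S. Mamaev, *Geometrisation of Chaplygin's reducing multiplier theorem*, arXiv:1405.5843.

[BGTZ] P. Balseiro, M. E. Garcia, C. Tori, M. Zuccalli, *Momentum map reduction for nonholonomic systems*, arXiv:2207.02251.

[BM] A. V. Borisov, I. S. Mamaev, *Chaplygin's ball rolling problem is Hamiltonian*, Math. Notes 70 (2001), 720–723.

[BS] L. Bates, J. Śniatycki, *Nonholonomic reduction*, Rep. Math. Phys. 32 (1993), 99–115.

[BT] P. Balseiro, D. Machado Tereza, *Nonholonomic momentum map reduction and a Chaplygin-type foliation*, arXiv:2409.05970.

[BY] P. Balseiro, L. P. Yapu, *Conserved quantities and Hamiltonization of nonholonomic systems*, arXiv:1904.00235.

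[CCLM] F. Cantrijn, J. Cortés, M. de León, D. Martín de Diego, *On the geometry of generalized Chaplygin systems*, arXiv:math/0008141.

[EKMR] K. Ehlers, J. Koiller, R. Montgomery, P. M. Rios, *Nonholonomic systems via moving frames: Cartan equivalence and Chaplygin Hamiltonization*, arXiv:math-ph/0408005.

[G] L. C. García-Naranjo, *Reduction of almost Poisson brackets and Hamiltonization of the Chaplygin sphere*, arXiv:0808.0854.

[GMa] L. C. García-Naranjo, J. C. Marrero, *The geometry of nonholonomic Chaplygin systems revisited*, arXiv:1812.01422.

[GMo] L. C. García-Naranjo, J. Montaldi, *Gauge momenta as Casimir functions of nonholonomic systems*, arXiv:1610.05618.

[H] S. Hochgerner, *Chaplygin systems associated to Cartan decompositions of semi-simple Lie groups*, arXiv:0907.0636.

[HG] S. Hochgerner, L. García-Naranjo, *$G$-Chaplygin systems with internal symmetries, truncation, and an (almost) symplectic view of Chaplygin's ball*, J. Geom. Mech. 1 (2009), 35–53; arXiv:0810.5454.

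[K] J. Koiller, *Reduction of some classical non-holonomic systems with symmetry*, Arch. Rational Mech. Anal. 118 (1992), 113–148.

[MW] J. Marsden, A. Weinstein, *Reduction of symplectic manifolds with symmetry*, Rep. Math. Phys. 5 (1974), 121–130.
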